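\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tw}{\tilde\omega}

\title{\Large\bfseries Gaussian $1/f$ noise in random matrix spectra:\\
the law of the periodogram and of its highest peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The power spectrum of an eigen-sequence is the mean of its periodogram. For Dyson's three
circular ensembles, Forrester and Witte expressed its large $N$ limit $S_{\infty,\beta}(\omega)$
at a fixed frequency as an integral of the gap generating function. We determine the law of the
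periodogram itself, for every $\beta>0$ and at all Fourier frequencies down to $N^{-1+\delta}$.
After division by $S_{\infty,\beta}$ its ordinates are asymptotically independent exponential
variables, far enough into the tails for the highest peak to obey the Gumbel law. The same
holds for one-cut $\beta$ ensembles, and for generalised Wigner matrices with no smoothness or
moment matching condition. The main tool is a strong approximation: the unfolded spacings of a
log-gas can be coupled to a concatenation of independent circular ensembles, with a total
$\ell^1$ error of $N^{o(1)}$ per piece.
\end{abstract}

\section{Introduction}
Odlyzko \cite{Od87}, in connection with the Riemann zeros, and later Rela\~no and collaborators
\cite{RGMRF02}, in connection with quantum chaos, proposed to read an ordered spectrum as a time
series in which the label is the time. For levels $x_1\le\dots\le x_N$, unfolded to have unit
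mean spacing, one forms
\begin{equation}\label{1.1}
Z_N(\omega)=\frac1{\sqrt N}\sum_{l=1}^Ne^{i\omega l}(x_l-\E x_l),\qquad
S_N(\omega)=\E|Z_N(\omega)|^2 .
\end{equation}
The random function $|Z_N|^2$ is the periodogram, and its mean $S_N$ is the power spectrum. The
proposal of \cite{RGMRF02} is that random matrix spectra, and with them chaotic spectra, are
$1/f$ noise.

The exact theory of $S_N$ was developed by Riser, Osipov and Kanzieper \cite{ROK20,RK23}. Let
$\mathcal E_{\infty,\beta}((0,s);1-e^{i\omega})=\E e^{i\omega\mathcal N(s)}$, where $\mathcal N(s)$
counts the points of the unit density Sine$_\beta$ process in $(0,s)$, and put
\begin{equation}\label{1.2}
S_{\infty,\beta}(\omega)=\frac1{2\sin^2(\omega/2)}\int_0^\infty
{\rm Re}\,\mathcal E_{\infty,\beta}((0,s);1-e^{i\omega})\,ds .
\end{equation}
For the circular unitary ensemble it is proved in \cite{RK23} that $S_N(\omega)\to
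S_{\infty,2}(\omega)$ at fixed $0<\omega<\pi$, and universality is raised there as an open
question. Forrester and Witte \cite[Prop.~3.1]{FW24} obtained the limit (\ref{1.2}) for the
circular ensembles with $\beta=1,2,4$, and expected it for all $\beta>0$. Under an assumption on
the origin of its singularity they also derived $S_{\infty,\beta}(\omega)\sim1/(\pi\beta\omega)$
as $\omega\to0^+$.

These results concern an ensemble average, with $N\to\infty$ taken before $\omega\to0$. They do
not describe the periodogram of one spectrum, nor the frequencies $N^{-1}\ll\omega\ll1$ at which
the $1/f$ law is seen. The purpose of this paper is to treat both. We consider the following
ensembles.
\begin{itemize}
\item[(C)] The circular $\beta$ ensemble, $\beta>0$, with angles $0<\theta_1<\dots<\theta_N<2\pi$
and $x_l=N\theta_l/2\pi$.
\item[(V)] The density proportional to
$\prod_{j<k}|\lambda_k-\lambda_j|^\beta e^{-\beta N\sum_jV(\lambda_j)/2}$, $\beta>0$. Here $V$ is
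real analytic, $\inf V''>-\infty$, $\liminf_{|\lambda|\to\infty}V(\lambda)/\log|\lambda|>2$, and
$V$ is one-cut regular. The latter means that the equilibrium density is
$\sqrt{(\lambda-a)(b-\lambda)}$ times a positive analytic function on $[a,b]$, and that the
effective potential is minimal only on $[a,b]$. We set $x_l=N\mathcal F(\lambda_l)$, with
$\mathcal F$ the equilibrium distribution function.
\item[(W)] Real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices $H$ with
independent centred entries on and above the diagonal, $\E|H_{ij}|^2\asymp1/N$,
$\sum_j\E|H_{ij}|^2=1$ and $\PP(\sqrt N|H_{ij}|>u)\le Ce^{-u^{1/C}}$. In the complex case the real
and imaginary parts of off-diagonal entries are independent and of equal variance. The unfolding
is by the semicircle law.
\end{itemize}

\begin{thm}\label{T}
Consider any of {\rm (C), (V), (W)} and fix $0<\delta<1$. Write $\omega_k=2\pi k/N$ and
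$P_k=|Z_N(\omega_k)|^2/S_{\infty,\beta}(\omega_k)$. There is $c>0$ such that the following hold.

{\rm (i)} Uniformly for $N^{-1+\delta}\le\omega\le\pi$,
\begin{equation}\label{1.3}
S_N(\omega)=S_{\infty,\beta}(\omega)\big(1+{\rm O}(N^{-c})\big).
\end{equation}
For {\rm (C)} and {\rm (V)} the relative error is ${\rm O}(N^\epsilon(N\omega)^{-1/2})$ for every
$\epsilon>0$.

{\rm (ii)} For fixed $r$ and $C$, uniformly in distinct integers
$k_1,\dots,k_r\in[N^\delta,N/2)$ and in $0\le y_j\le C\log N$,
\begin{equation}\label{1.4}
\PP(P_{k_1}>y_1,\dots,P_{k_r}>y_r)=e^{-y_1-\dots-y_r}\big(1+{\rm O}(N^{-c})\big).
\end{equation}

{\rm (iii)} For every $u\in\mathbb R$,
\begin{equation}\label{1.5}
\PP\Big(\max_{N^\delta\le k<N/2}P_k\le\log\frac N2+u\Big)\longrightarrow e^{-e^{-u}} .
\end{equation}

{\rm (iv)} For {\rm (C)}, the maximum in {\rm (\ref{1.5})} may be taken over all $1\le k<N/2$, and
$\E P_k\to1$ uniformly in $1\le k\le N/2$.
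\end{thm}

The exponent $-1$ in the frequency range is optimal. Indeed rigidity gives $S_N\le N^{1+o(1)}$,
so (\ref{1.3}) fails for $\omega\le N^{-1-\delta}$. For (V) and (W) we make no claim about the
lowest $N^\delta$ modes. For a sequence of independent variables, the analogue of (\ref{1.5}) is a
theorem of Davis and Mikosch \cite{DM99}.

Section \ref{S2} proves the strong approximation, Proposition \ref{P2.4}, on which everything
rests. Its setting of local Gibbs measures is that of \cite{EY15}, the passage to unfolded
coordinates is in the spirit of \cite{Sh14}, and the coupling through a common noise is from
\cite{BEYY16}. The monotonicity of the spacing dynamics is also known \cite{Ts16,AH23}. We combine
it with a time dependent concave weight to obtain an $\ell^1$ estimate for all $\beta>0$.
Section \ref{S3} proves the theorem for (C) and (V). It also establishes, for all $\beta>0$, the
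convergence of the integral (\ref{1.2}), the random walk formula (\ref{3.5}) for its value, and
the $1/f$ law. Section \ref{S4} treats Wigner matrices, using the homogenisation theorem of
Landon and Xian \cite{LX25}.

\section{Couplings for finite $N$}\label{S2}
\subsection{Preliminaries}
An event holds with overwhelming probability (w.o.p.) if its complement has probability
${\rm O}(N^{-D})$ for every $D$. We write $X\prec Y$, or $X={\rm O}_\prec(Y)$, if
$|X|\le N^\epsilon Y$ w.o.p.\ for every $\epsilon>0$, uniformly in all parameters. Our random
variables have polynomially bounded moments, so such bounds pass to every fixed moment.

Take a circular $\beta$ ensemble of size $n$, rotate a uniformly chosen eigenvalue to the origin,
and unfold to get $0=x_0<x_1<\dots<x_n=n$. We denote this ensemble by $\pi_n$. Its $n$ spacings
have a cyclically invariant law, and each has mean one.

Extend the levels to labels $j\in\mathbb Z$, periodically for (C) and $\pi_n$, and by $x_j=j$ for
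$j\notin[1,N]$ in the case (V). Put
\[
s_l=x_l-x_{l-1},\qquad A=1+\sup_j|x_j-j| .
\]
For (V), the rigidity theorem \cite[Theorem 2.4]{BEY14} states that $\lambda_k$ is within
${\rm O}_\prec(N^{-2/3}\hat k^{-1/3})$ of its quantile, where $\hat k=\min(k,N+1-k)$. Hence
$A\prec1$. On the circle the Morris integral \cite[Ch.~4]{Fo10} gives
\[
\E\,e^{\pm{\rm Im}\log\det(1-U)}
=\prod_{j=0}^{n-1}\frac{\Gamma(1+\beta j/2)^2}{|\Gamma(1+\beta j/2+i/2)|^2}\le Cn^C .
\]
The centred counting function is $1/\pi$ times an increment of this imaginary part, so a union
bound gives $\PP(A>u)\le Cn^Ce^{-cu}$. We can therefore fix $\Lambda=N^{o(1)}$, with
$\Lambda\ge\log^2N$, such that $A\le\Lambda$ w.o.p.\ for the given ensemble and for all $\pi_n$
with $n\le N$.

A \emph{local gas} of size $K$ is a non-decreasing sequence $(x_j)_{j\in\mathbb Z}$ with the
following properties. For $j\notin[1,K]$ the point $x_j$ is deterministic, or frozen, and
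$|x_j-j|\le\Lambda$. The vector $(x_1,\dots,x_K)$ has a density $p\in W^{1,1}(\mathbb R^K)$, carried
by $x_0<x_1<\dots<x_{K+1}$, for which
\begin{equation}\label{2.1}
\frac1\beta\,\partial_i\log p=\sum_{j\in\mathbb Z\setminus\{i\}}\frac1{x_i-x_j}+e(x_i),\qquad
|e(\xi)|\le CA,\quad|e'(\xi)|\le\frac{CA}{d(\xi)^2}.
\end{equation}
The sum is taken symmetrically, $d(\xi)$ is the distance from $\xi$ to $\{x_0,x_{K+1}\}$, and the
function $e$ may depend on the configuration.

\begin{lemma}\label{L2.1}
In {\rm (C), (V)} or $\pi_n$, take $K$ consecutive labels at distance at least $3\Lambda$ from both
ends. Condition on the other eigenvalues, supposing that they satisfy $|x_j-j|\le\Lambda$. After a
common shift of labels and positions, the result is a local gas.
\end{lemma}

\begin{proof}
The density vanishes on the boundary of the simplex and has an integrable gradient, since
$\beta>0$. On the circle, (\ref{2.1}) holds with $e=0$ by the partial fraction expansion of the
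cotangent.

For (V), let $\varphi$ be the inverse of $N\mathcal F$ on $(0,N)$, and $r=\min(\xi,N-\xi)$. On the
window $r\ge\max(1,d(\xi))$. Regularity gives $|\varphi^{(j+1)}(\xi)|\le C_j\varphi'(\xi)r^{-j}$. Set
\[
\Theta(\xi,\lambda)=\frac{\varphi'(\xi)}{\varphi(\xi)-\lambda}-\frac1{\xi-N\mathcal F(\lambda)},
\qquad \Delta(\lambda)=\#\{j:\lambda_j\le\lambda\}-N\mathcal F(\lambda),
\]
so that $|\Delta|\le A$. Use the equilibrium condition
$\frac12V'(\lambda)={\rm p.v.}\int(\lambda-\mu)^{-1}d\mathcal F(\mu)$ and the value
$\Theta(\xi,\varphi(\xi))=\varphi''/2\varphi'$. With the Jacobian included, the left side of
(\ref{2.1}) is
\[
\sum_{1\le j\le N,\ j\ne i}\frac1{x_i-x_j}-\log\frac{x_i}{N-x_i}
+\int\Theta(x_i,\lambda)\,d\Delta(\lambda)
+\Big(\frac1\beta-\frac12\Big)\frac{\varphi''}{\varphi'}(x_i).
\]
The logarithmic term, with its sign, equals the sum over $j\notin[1,N]$ up to an error ${\rm O}(1/r)$ whose
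derivative is ${\rm O}(1/r^2)$. The last term obeys the same two bounds.

For $j=0,1$, the total variation of $\partial_\xi^j\Theta(\xi,\cdot)$ is ${\rm O}(r^{-1-j})$. To see
this put $x=N\mathcal F(\lambda)$. Where $|x-\xi|\le r/2$ we have
$\Theta=\partial_\xi\log\frac{\varphi(\xi)-\varphi(x)}{\xi-x}$, so
$\partial_x\partial_\xi^j\Theta={\rm O}(r^{-2-j})$. On either side of this region
$\partial_\xi^j\Theta$ is a sum of monotone terms of size ${\rm O}(r^{-1-j})$. Integrating by parts
against $\Delta$ completes the proof.
\end{proof}

\subsection{The dynamics of the spacings}
Let $x,y\in\mathbb R^K$ be strictly increasing. Put $u=x-y$, $w_k=u_{k+1}-u_k$ and
$c_{ij}=1/((x_i-x_j)(y_i-y_j))$. The difference of the Coulomb forces is
\[
(\mathcal Lu)_i:=\sum_{j\ne i}\Big(\frac1{x_i-x_j}-\frac1{y_i-y_j}\Big)=\sum_{j\ne i}c_{ij}(u_j-u_i).
\]
For sequences with $\psi_0=\psi_K=0$ define the matrix $Q=[Q_{km}]_{0<k,m<K}$ by
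\begin{equation}\label{2.2}
(Q\psi)_k=\sum_{1\le i\le k<j\le K}c_{ij}\big[(\psi_j-\psi_{j-1})-(\psi_i-\psi_{i-1})\big].
\end{equation}
If $\psi$ is concave, every term here is non-positive. The off-diagonal entries
\begin{equation}\label{2.3}
Q_{km}=\sum_{i\le k}(c_{im}-c_{i,m+1})\quad(m>k),\qquad
Q_{km}=\sum_{j>k}(c_{m+1,j}-c_{mj})\quad(m<k)
\end{equation}
are non-negative.

\begin{lemma}\label{L2.2}
Choose $\tau_k=\pm1$ with $\tau_kw_k=|w_k|$. For any $\chi$ with $\chi_0=\chi_K=0$,
\[
\sum_k\chi_k\tau_k\big((\mathcal Lu)_{k+1}-(\mathcal Lu)_k\big)
=\sum_k|w_k|\Big((Q\chi)_k-2\sum_{m:\,\tau_m\ne\tau_k}Q_{km}\chi_m\Big).
\]
\end{lemma}

\begin{proof}
Let $\psi_k=\chi_k\tau_k$ and $d_i=\psi_i-\psi_{i-1}$. The left side equals
\[
-\sum_id_i(\mathcal Lu)_i=\sum_{i<j}c_{ij}(u_j-u_i)(d_j-d_i)=\sum_kw_k(Q\psi)_k ,
\]
and $w_k(Q\psi)_k=|w_k|\sum_mQ_{km}\chi_m\tau_k\tau_m$.
\end{proof}

\begin{prop}\label{P2.3}
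Let $x,y$ be local gases of the same size $K\in[100\Lambda,N]$, and put
$\varepsilon=\PP(A_x>\Lambda)+\PP(A_y>\Lambda)$. For large $N$ they can be coupled so that
\[
\sum_{k=0}^K|(x_{k+1}-x_k)-(y_{k+1}-y_k)|\le\Lambda^5
\]
outside an event of probability at most $N^C(\varepsilon+e^{-\Lambda})$.
\end{prop}

\begin{proof}
\emph{The coupling.} The density $p$ is a stationary solution of the Fokker--Planck equation for
\[
dx_i=\sqrt{2/\beta}\,dW_i+\beta^{-1}\partial_i\log p\,dt ,
\]
and the drift is integrable against $p$. By the superposition principle
\cite[Theorem 2.5]{Tr16}, there is then a weak solution on $[0,T]$, $T=K^2$, with marginal $p$ at
every time. Take such solutions for $x$ and for $y$, and glue them along their Brownian motions.
The difference $u=x-y$ is absolutely continuous. The required coupling is $(x(T),y(T))$.

Call a time good if $A_x,A_y\le\Lambda$. Outside probability $N^C\varepsilon$, all integer times
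are good and the bad times have measure at most $N^{-3}$. We work on this event. At all times
$A_x,A_y\le CN$.

\emph{The external force.} Write the part of (\ref{2.1}) due to $e$ and the frozen points as
$f_0(x_i)+f_1(x_i)$, where
\[
f_0(\xi)=\sum_{j\notin[1,K]}\sgn(\xi-x_j)\big(|\xi-x_j|^{-1}-1\big)_+ .
\]
Then $f_0$ is non-increasing and vanishes for $d(\xi)\ge1$, while $|f_1|\le C(A+\Lambda)$. Let
$q_k=k(K-k)/K$. At a good time, if $q_k\ge20\Lambda$ and $x_k\le\xi\le x_{k+1}$, then
\[
\sum_{j\notin[1,K]}(\xi-x_j)^{-2}=\frac1k+\frac1{K-k}+{\rm O}(\Lambda/q_k^2).
\]
The first two terms add up to $1/q_k$, and therefore
\begin{equation}\label{2.4}
f_1(x_{k+1})-f_1(x_k)=-(x_{k+1}-x_k)/q_k+{\rm O}(\Lambda^2/q_k^2).
\end{equation}

Next we bound $\Pi_x=\sum_i|f_0(x_i)|$. Let $0\le b\le1$ be a smooth step, equal to $1$ to the left
of $x_0+1$ and to $0$ to the right of $x_0+2$. By It\^o's formula the process
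$-\sum_i\int_{x_i}^\infty b$ has drift
\[
\sum_ib(x_i)f_0(x_i)+\sum_ib(x_i)f_1(x_i)+\sum_{i<j}\frac{b(x_i)-b(x_j)}{x_i-x_j}
+\frac1\beta\sum_ib'(x_i).
\]
The first sum is the part of $\Pi_x$ at the left end. At good times ${\rm O}(\Lambda)$ points lie
in the support of $b$. The process is then ${\rm O}(\Lambda)$, and the other three sums are
${\rm O}(\Lambda^2)$. At bad times these sums are ${\rm O}(N^2)$. On a unit time interval the
martingale part has quadratic variation ${\rm O}(\Lambda)$, so its increment is ${\rm O}(\Lambda)$
outside probability $2e^{-\Lambda}$. The right end and the gas $y$ are treated alike. Thus we may
assume that
\begin{equation}\label{2.5}
\int_n^{n+1}(\Pi_x+\Pi_y)\,dt\le C\Lambda^2\qquad(n=0,\dots,T-1).
\end{equation}

\emph{The weight.} Let $\ell(t)$ solve $\dot\ell=-(1+\ell/K)/200$ with $\ell(T)=\Lambda$. Then
$\ell(0)\ge K^2$ and $\int_0^Tdt/\ell\le C\log K$. Put
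\[
\chi_k=\frac{q_k}{q_k+\ell},\qquad M(t)=\sum_k\chi_k|w_k| .
\]
As a function of real $k$, the weight $\chi$ is concave and $|\chi'|\le1/\ell$. We claim that at good
times
\begin{equation}\label{2.6}
\dot\chi_k+(Q\chi)_k\le0 .
\end{equation}
By symmetry take $k\le K/2$, and let $r=\min(\max(k,\ell),K/2)$, so that $r\ge\Lambda$. If $r=K/2$
then $\chi'(r)=0$. Otherwise $q_r\ge\ell/2$, and
$\chi'(r)/\chi(r)=\frac{\ell}{q_r+\ell}\frac{q_r'}{q_r}\le\frac2{3r}$. In both cases concavity gives
$\chi'(r)\le\frac23\chi_k/k$. Keep in (\ref{2.2}) only the terms with $r+1<j\le2r$, for which
$c_{ij}\ge(4r)^{-2}$. This yields
\[
(Q\chi)_k\le\frac{r-2}{16r^2}\big(k\chi'(r)-\chi_k\big)\le-\frac{\chi_k}{50r}.
\]
On the other hand
$\dot\chi_k\le\frac{\chi_k}{200}\big(\frac1{q_k+\ell}+\frac1K\big)\le\frac{\chi_k}{80r}$, which
proves (\ref{2.6}).

\emph{Conclusion.} For almost every $t$ we have $\frac d{dt}|w_k|=\tau_k\dot w_k$. By Lemma
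\ref{L2.2} and (\ref{2.6}), only the external forces can increase $M$ at a good time. As $f_0$ is
monotone, its contribution for the gas $x$ is at most
\[
\sum_k\chi_k\big(f_0(x_k)-f_0(x_{k+1})\big)=\sum_i(\chi_i-\chi_{i-1})f_0(x_i)\le\Pi_x/\ell ,
\]
and similarly for $y$. For $f_1$ use $\chi_k\le q_k/\ell$. The ${\rm O}(\Lambda)$ labels with
$q_k<20\Lambda$ contribute ${\rm O}(\Lambda^3/\ell)$. For the remaining labels, the main terms of
(\ref{2.4}) for the two gases combine to give $-\chi_k|w_k|/q_k\le0$, and the errors add up to
${\rm O}(\Lambda^2\log K/\ell)$. Hence
\[
\dot M\le(C\Lambda^3+\Pi_x+\Pi_y)/\ell .
\]
At bad times we still have $Q\chi\le0$, and the same bound holds with $CN^2$ added. Since
$M(0)={\rm O}(1)$, integration with (\ref{2.5}) gives $M(T)\le C\Lambda^4$. Finally
$\chi_k(T)\ge\frac12$ when $q_k\ge\Lambda$, and the other spacings have total length
${\rm O}(\Lambda)$.
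\end{proof}

\subsection{Decomposition into independent circular ensembles}

\begin{prop}\label{P2.4}
Consider {\rm (C), (V)} or $\pi_N$. Divide $\{1,\dots,N\}$ into consecutive blocks
$I_1,\dots,I_m$ of arbitrary lengths $n_1,\dots,n_m$. The spacings $(s_l)$ can be coupled with a
sequence $(s_l')$, whose blocks are independent and distributed as the spacings of
$\pi_{n_1},\dots,\pi_{n_m}$, so that
\[
\max_{1\le j\le m}\ \sum_{l\in I_j}|s_l-s_l'|\prec1 .
\]
\end{prop}

\begin{proof}
If $n_j\le200\Lambda$, both sets of spacings add up to ${\rm O}(\Lambda)$ w.o.p., and an independent
sample will do. Otherwise form a window by removing $\lceil3\Lambda\rceil$ labels at each end of
$I_j$, and form the same window in $\pi_{n_j}$. The omitted spacings have total length
${\rm O}(\Lambda)$ w.o.p. Sample the two exteriors independently and couple the interiors by Lemma
\ref{L2.1} and Proposition \ref{P2.3}. This can be done measurably, by taking an optimal coupling
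for the cost $\min(1,(\|s-s'\|_1-\Lambda^5)_+)$. The mean of $\varepsilon$ over the exteriors is
${\rm O}(N^{-D})$, and this also accounts for exteriors which violate $|x_j-j|\le\Lambda$.

In this coupling the error on $I_j$ is at most $2\Lambda^5$ w.o.p. The sample of $\pi_{n_j}$ is
independent of the exterior of the window, and hence of the spacings in $I_1,\dots,I_{j-1}$. Take
the conditional law of $(s_l,s_l')_{l\in I_j}$ given these earlier spacings, and generate the
blocks successively from these kernels. Then $(s_l)$ has the correct law, and the $j$-th block of
$(s_l')$ has law $\pi_{n_j}$ conditionally on the entire past.
\end{proof}

\section{The $N\to\infty$ limit}\label{S3}
\subsection{Existence}
For the ensemble $\pi_n$ define
\[
F_n(\omega)=\sum_{l=1}^ne^{i\omega l}(s_l-1),\qquad\sigma_n(\omega)=\frac1n\E|F_n(\omega)|^2 .
\]

\begin{prop}\label{P3.1}
For $n\le N$ and $0\le\omega\le\pi$,
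\begin{equation}\label{3.1}
F_n(\omega)\prec1+\sqrt{n\omega}.
\end{equation}
There is a continuous function $\sigma$, depending only on $\beta$, such that for every
$\epsilon>0$
\begin{equation}\label{3.2}
\sup_\omega\big|\sqrt{\sigma_n(\omega)}-\sqrt{\sigma(\omega)}\big|\le C_\epsilon n^{-1/2+\epsilon}.
\end{equation}
\end{prop}

\begin{proof}
Partial summation and rigidity give $F_n\prec1+(n\omega)^a$ with $a=1$. Suppose this holds for some
$a\in(\frac12,1]$, and let $n\omega\ge1$. Apply Proposition \ref{P2.4}, whose proof is valid for
$\pi_n$ with any $n\le N$, to $m\le C n\omega$ nearly equal blocks. Up to ${\rm O}_\prec(m)$, the
variable $F_n$ is a sum of $m$ independent centred terms, so
$F_n\prec m+\sqrt m\,(n\omega/m)^a$. The choice $m\asymp(n\omega)^{2a/(2a+1)}$ replaces $a$ by
$2a/(2a+1)$. These exponents decrease to $\frac12$, which proves (\ref{3.1}).

The same proposition shows that, whenever $N=n_1+\dots+n_m$,
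\begin{equation}\label{3.3}
\sqrt{N\sigma_N}=\Big(\sum_jn_j\sigma_{n_j}\Big)^{1/2}+{\rm O}(mN^\epsilon).
\end{equation}
Two equal blocks give $\sqrt{\sigma_{2n}}-\sqrt{\sigma_n}={\rm O}(n^{-1/2+\epsilon})$. So
$\sigma_{2^jn}$ has a uniform limit as $j\to\infty$, and this limit satisfies (\ref{3.2}). To see
that it does not depend on $n$, apply (\ref{3.3}) to $N=2^j$. Use blocks of length
$L=2^in\asymp N^{2/3}$ together with one block of length in $[L,2L)$, which is negligible by
(\ref{3.1}).
\end{proof}

\subsection{Analytic aspects}
Let $\nu_t$ be the walk on $\nu+\mathbb Z$, started at $\nu$, with generator
\[
(\mathcal Gf)(\nu)=\frac{2\nu^2}\beta\big(f(\nu+1)-2f(\nu)+f(\nu-1)\big).
\]
Its jump chain is a simple random walk, absorbed if it reaches $0$, so there is no explosion. Since
$\mathcal G|\cdot|\le4/\beta$ we have $\E_\nu|\nu_t|\le|\nu|+4t/\beta$, and we may define
\begin{equation}\label{3.4}
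\Xi=\int_0^\infty e^{-t}\nu_t\,dt .
\end{equation}
A random walk representation of this kind is used in \cite{LQVV26} for the number variance of
Sine$_\beta$. Put $\tw=\omega/2\pi$.

\begin{prop}\label{P3.2}
For all $\beta>0$ and $0<\omega<2\pi$ the improper integral {\rm (\ref{1.2})} converges, and
\begin{equation}\label{3.5}
S_{\infty,\beta}(\omega)=\frac1{2\pi^2\beta}\sum_{\nu\in\tw+\mathbb Z}
\frac{\E_\nu\sgn\Xi}{\nu(1-\nu^2)}=\frac{\sigma(\omega)}{4\sin^2(\omega/2)} .
\end{equation}
This function is continuous and positive, and $S_{\infty,\beta}(\omega)\sim1/(\pi\beta\omega)$ as
$\omega\to0^+$.
\end{prop}

\begin{proof}
By Killip and Stoiciu \cite{KS09}, the counting function of (C) converges in law to that of
Sine$_\beta$, and $\mathcal N(s)$ has the law of $\lfloor U+\alpha_{2\pi s}/2\pi\rfloor$. Here $U$ is
uniform on $(0,1)$ and independent of the process
\[
d\alpha_\lambda=d\lambda+4(\beta\lambda)^{-1/2}\sin(\alpha_\lambda/2)\,dW_\lambda,\qquad
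\alpha_\lambda\ge0,\quad\E\alpha_\lambda=\lambda .
\]
Let $f_\nu(\lambda)=\E e^{i\nu\alpha_\lambda}$. Averaging over $U$ and expanding in a Fourier series
gives the first of the following formulas, and It\^o's formula gives the second:
\begin{equation}\label{3.6}
\E e^{i\omega\mathcal N(s)}=\frac{\sin^2\pi\tw}{\pi^2}\sum_{\nu\in\tw+\mathbb Z}
\frac{f_\nu(2\pi s)}{\nu^2},\qquad
\lambda f_\nu'=i\nu\lambda f_\nu+\mathcal Gf_\nu .
\end{equation}
Hence $\exp(i\lambda\int_0^te^{-s}\nu_sds)\,f_{\nu_t}(\lambda e^{-t})$ is a bounded martingale. As
$|f_\nu(\lambda)-1|\le|\nu|\lambda$, letting $t\to\infty$ shows that
$f_\nu(\lambda)=\E_\nu e^{i\lambda\Xi}$.

For $\nu\ne0$, decomposing at the first jump time $\tau$ gives
\begin{equation}\label{3.7}
\Xi=\nu+e^{-\tau}(\Xi'-\nu).
\end{equation}
Here $\tau$ is exponential with rate $4\nu^2/\beta$, and $\Xi'$ is independent of $\tau$ and belongs
to the walk started at $\nu\pm1$. So $\Xi$ can have an atom only at $\nu$. Its law is weakly
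continuous in $\nu$, because $f_\nu(\lambda)$ is continuous in $\nu$. It follows that the odd function
$\mathsf m(\nu)=\E_\nu\sgn\Xi$ is continuous for $\nu\ne0$. Also $\Xi'$ has no atom at $\nu$. Thus
$\Xi$ has a density, and $f_\nu(\lambda)\to0$ as $\lambda\to\infty$.

Now solve the second equation of (\ref{3.6}) for the term $i\nu\lambda f_\nu$, integrate in
$\lambda$, and sum by parts in $\nu$. With ${\rm Si}$ the sine integral, the result is
\[
\int_0^L{\rm Re}\sum_\nu\frac{f_\nu}{\nu^2}\,d\lambda
=\sum_\nu\frac{{\rm Im}\,f_\nu(L)}{\nu^3}+\frac4\beta\sum_\nu\frac{\E_\nu{\rm Si}(L\Xi)}{\nu(1-\nu^2)} .
\]
The right side is bounded, locally uniformly in $\omega\in(0,2\pi)$, and converges as $L\to\infty$.
This proves the convergence, the first equality in (\ref{3.5}), and the continuity.

As $\tw\to0^+$, (\ref{3.7}) shows that $\mathsf m(\tw)\to1$. By the continuity of $\mathsf m$ at $1$,
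the terms $\nu=\tw\pm1$ of (\ref{3.5}) add up to ${\rm o}(1/\tw)$. The terms with $|\nu-\tw|\ge2$
add up to ${\rm O}(1)$. This gives the $1/f$ law.

For positivity, start the walk at $\tw$. With positive probability it jumps to $\tw-1$ and stays
there for a long time, so $\PP(\Xi'<0)>0$. By (\ref{3.7}) the density of $\Xi$ is then bounded below
near $0$. The Abel means of the integral (\ref{1.2}) are positive combinations of the Poisson
integrals $\E_\nu[\epsilon/(\epsilon^2+\Xi^2)]$. They therefore stay bounded below as
$\epsilon\to0$.

It remains to identify $\sigma$. By (\ref{3.2}), its Fourier coefficients $c_k$ are the limits of
$\E_{\pi_n}s_0s_k-1$. The ensemble (C) of size $n$ is $\pi_n$ biased by the spacing which contains the
origin. So the mean length of $\{s:\mathcal N(s)=k\}$ is $\E_{\pi_n}s_0s_k$ for $0<k<n$, and half of
this for $k=0$. The bound ${\rm Var}\,\mathcal N(s)\le C\log(2+s)$, which is uniform in $n$
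\cite{NV21}, permits dominated convergence. For Sine$_\beta$ we obtain
\[
\int_0^\infty\PP(\mathcal N(s)=k)\,ds=(1-\tfrac12\delta_{k,0})(1+c_k).
\]
Let $\psi$ be smooth and periodic, vanishing near $0$, with Fourier coefficients $\hat\psi_k$. The
bounded convergence established above yields
\[
\frac1{2\pi}\int_0^{2\pi}4\sin^2(\omega/2)S_{\infty,\beta}\,\psi\,d\omega
=\sum_{k\in\mathbb Z}(1+c_k)\hat\psi_k=\frac1{2\pi}\int_0^{2\pi}\sigma\psi\,d\omega .
\]
The second equality in (\ref{3.5}) follows by continuity.
\end{proof}

\subsection{The law of the periodogram}\label{S3.3}
By Proposition \ref{P3.2}, $S_{\infty,\beta}(\omega)\asymp1/\omega$ and $\sigma(\omega)\asymp\omega$ on
$(0,\pi]$. Define
\[
\widetilde Z(\omega)=\big(NS_{\infty,\beta}(\omega)\big)^{-1/2}\sum_{l=1}^Ne^{i\omega l}(x_l-l),
\]
so that $Z_N/\sqrt{S_{\infty,\beta}}=\widetilde Z-\E\widetilde Z$.

\begin{proof}[Proof of Theorem \ref{T} for {\rm (C)} and {\rm (V)}]
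Partial summation and Proposition \ref{P2.4} with one block give
\begin{equation}\label{3.8}
\widetilde Z(\omega)=\frac{|1-e^{i\omega}|}{1-e^{i\omega}}\,\frac{F_N(\omega)}{\sqrt{N\sigma(\omega)}}
+{\rm O}_\prec\big((N\omega)^{-1/2}\big).
\end{equation}
As $\E F_N=0$, part (i) follows from (\ref{3.2}).

For (ii), cyclic invariance shows that $\E F_N(\omega_k)F_N(\omega_{k'})=0$ unless $k+k'\equiv0$
modulo $N$. Hence the vector $(F_N(\omega_{k_j})/\sqrt{N\sigma(\omega_{k_j})})_{j\le r}$ has the
covariance of $r$ independent standard complex Gaussians, up to ${\rm O}(N^{-\delta/2+\epsilon})$.
Apply Proposition \ref{P2.4} to $\pi_N$ with $\lceil N^{\delta/4}\rceil$ nearly equal blocks. Up to
${\rm O}_\prec(N^{-\delta/4})$, the vector becomes a sum of independent centred vectors. By
(\ref{3.1}) each of these is ${\rm O}_\prec(N^{-\delta/8})$.

Zaitsev's theorem \cite{Za87} concerns a sum of independent centred vectors in $\mathbb R^d$, each of
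norm at most $\tau$. For any $v>0$, the sum can be coupled with a Gaussian vector of the same
covariance so that the two differ by more than $v$ with probability at most $C_de^{-v/(C_d\tau)}$.
After a negligible truncation and recentring, we apply this with $\tau=N^{-\delta/9}$ and
$v=N^{-\delta/10}$. We obtain independent standard complex Gaussians $\xi_j$ with
\begin{equation}\label{3.9}
\max_{j\le r}|\widetilde Z(\omega_{k_j})-\xi_j|\prec N^{-\delta/10}.
\end{equation}
The $|\xi_j|^2$ are standard exponential variables, so (\ref{1.4}) follows.

By (\ref{1.4}), the number of $k\in[N^\delta,N/2)$ with $P_k>\log(N/2)+u$ has $r$-th factorial moment
tending to $e^{-ru}$. It is therefore asymptotically Poisson, which proves (iii).

For (iv) it remains to consider $k\le N^{1/4}$. Expand ${\rm Tr}\,U^k=\sum_le^{i\omega_kx_l}$ about
$x_l=l$ and use $\E\,{\rm Tr}\,U^k=0$. This gives
\[
{\rm Tr}\,U^k=i\omega_k\sqrt NZ_N(\omega_k)+{\rm O}_\prec(k^2/N).
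\]
By the $1/f$ law, $\sqrt{P_k}=(1+{\rm o}(1))\sqrt{\beta/2k}\,|{\rm Tr}\,U^k|+{\rm O}_\prec(N^{-1/2})$.
The bounds of Jiang and Matsumoto \cite[Theorem 1]{JM15} show that
$\E|{\rm Tr}\,U^k|^{2p}=p!\,(2k/\beta)^p(1+{\rm O}(p^2k^2/N))$ for $pk\le\sqrt N$. The case $p=1$ gives
$\E P_k\to1$. The case $p=\lceil\frac12\log N\rceil$ gives
$\PP(P_k>\frac23\log N)\le N^{-1/2+o(1)}$. Hence these modes do not affect (\ref{1.5}).
\end{proof}

\section{The case of Wigner matrices}\label{S4}
\subsection{Preliminaries}
Let $G$ be the Gaussian matrix of the same symmetry class as $H$. It belongs to (V), with
$V=\lambda^2/2$. By \emph{coordinates} we mean the independent real and imaginary parts of the
entries. Define $\gamma_k$ by $N\mathcal F(\gamma_k)=k-\frac12$, and put
$\rho_k=\mathcal F'(\gamma_k)\asymp(\hat k/N)^{1/3}$ and $g_k=N(\lambda_{k+1}-\lambda_k)$.

Call a spectrum rigid if $\lambda_k-\gamma_k\prec1/(N\rho_k)$. By \cite{EYY12} the spectrum of $H$ is
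rigid and its eigenvectors have entries ${\rm O}_\prec(N^{-1/2})$. Consequently
\begin{equation}\label{4.1}
\max_{a,b}|(H-z)^{-1}_{ab}|\prec1+(N|{\rm Im}\,z|)^{-1},
\end{equation}
and the left side is ${\rm O}_\prec(1)$ for real $z$ with $|z|\ge2+N^{-2/3+\epsilon}$.

Call $B$ a \emph{small perturbation} if it has a bounded number of non-zero coordinates, each
${\rm O}(N^{-c})$ for a fixed $c>0$. Rigidity and (\ref{4.1}) hold for $H+B$, simultaneously for all
such $B$. Indeed, the resolvent identity preserves the bounds at ${\rm Im}\,z=1/N$ and at the real
$z$ above. This gives delocalisation and excludes outliers. Interlacing then gives rigidity.

For a rigid spectrum, Taylor's formula shows that
\[
x_l-l+\tfrac12=N\rho_l(\lambda_l-\gamma_l)+{\rm O}_\prec(1/\hat l),\qquad
s_{k+1}=\rho_kg_k+{\rm O}_\prec(1/\hat k).
\]
We may therefore work with $X=N\sum_le^{i\omega l}\rho_l(\lambda_l-\gamma_l)$.

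We regularise the eigenvalues by a variant of the construction of \cite{LLM20}. Let $\phi$ be smooth
and non-decreasing, with $\phi=0$ on $(-\infty,-\frac12]$ and $\phi(x)+\phi(-x)=1$. For
$N^{-1/4}\le\eta\le1$ set
\[
\mathcal N_\eta(E)={\rm Tr}\,\phi\big(N(E-H)/\eta\big),\qquad
\lambda_l^\eta=3-\int_{-3}^3\phi\big(\mathcal N_\eta(E)-l+\tfrac12\big)\,dE .
\]
The integrand is $0$ for $E\le\lambda_l-\eta/2N$ and $1$ for $E\ge\lambda_l+\eta/2N$. So, w.o.p.,
$d_l=N(\lambda_l^\eta-\lambda_l)$ is a function of the spacings with $|d_l|\le\eta/2$. It involves
only the eigenvalues within $\eta/N$ of $\lambda_l$, and by symmetry it vanishes if there are no
others. Since $\lambda_l^\eta$ is monotone in the eigenvalues and commutes with translations, $d_l$
is $1$-Lipschitz in each $g_k$.

Let $X^\eta=X+R^\eta$, where $R^\eta=\sum_le^{i\omega l}\rho_ld_l$, and let
$\bar R^\eta=R^\eta-\E R^\eta(G)$. For two rigid spectra, partial summation and the properties of
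$d_l$ give
\begin{equation}\label{4.2}
X-X'\prec\frac1\omega\Big(1+\sum_k\rho_k|g_k-g_k'|\Big),\qquad
R^\eta-R'^{\,\eta}\prec\sum_k\rho_k|g_k\wedge\eta-g_k'\wedge\eta| .
\end{equation}

Write $\partial^m$ for any derivative of order $m\ge1$ in the coordinates. Apply the
Helffer--Sj\"ostrand formula to $\phi'$. It expresses $\partial^m\mathcal N_\eta(E)$ as an integral of
products of $m$ resolvent entries at $E-\eta\zeta/N$, over bounded complex $\zeta$, against a weight
${\rm O}(|{\rm Im}\,\zeta|^m)$. By (\ref{4.1}), $\partial^m\mathcal N_\eta\prec\eta^{-m}$. Hence
\begin{equation}\label{4.3}
\partial^m(N\lambda_l^\eta)(H+B)\prec\eta^{1-m},
\end{equation}
simultaneously for small perturbations $B$. At every matrix these derivatives are at most
$N^{C_m}$.

\begin{lemma}\label{L4.1}
For the matrix $G$ we have $\bar R^\eta\prec\eta\sqrt N$ and, for $r>0$,
\[
\#\{k:\hat k\le n,\ \rho_kg_k\le r\}\prec nr^2+\sqrt{n/r}.
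\]
\end{lemma}

\begin{proof}
Keep only the nearest neighbour terms in the Hessian of the Gaussian log-gas. The Brascamp--Lieb
inequality \cite{BL76} then gives ${\rm Var}\,\Phi\le\E\sum_kg_k^2|\partial\Phi/\partial g_k|^2$ for
functions of the spacings. For $\Phi=R^\eta$ the sum is ${\rm O}_\prec(N\eta^2)$. Applying the
inequality successively to the powers $|\bar R^\eta|^{2^j}$ bounds all the moments.

The second claim is trivial unless $1/n\le r\le1$. In that range, apply Proposition \ref{P2.4} with
blocks of length $L\asymp\sqrt{n/r}$. The count is at most the number of corresponding spacings with
$s'_l\le2r$, plus ${\rm O}_\prec(n/(Lr))$. For $\beta=1,2$ the circular two-point function is at most
$C|x-y|$, uniformly in the size \cite{Fo10}. Thus $\PP(s_l'\le2r)\le Cr^2$. By independence of the
blocks, the number of such spacings is ${\rm O}_\prec(nr^2+L)$.
\end{proof}

\subsection{Matrices with a Gaussian component}
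Let $h$ be a coordinate of $H$, let $\zeta$ be the corresponding coordinate of an independent $G$, and
put $v=\E\zeta^2/\E h^2\asymp1$. For small $t$ define $H^{(t)}$ by
\begin{equation}\label{4.4}
h^{(t)}=\frac{\iota\,h}{1-vt}+\sqrt t\,\zeta ,
\end{equation}
where the $\iota$ are independent Bernoulli variables of mean $(1-vt)^3$. The first three moments of
$h^{(t)}$ do not depend on $t$, and $H^{(t)}$ belongs to (W). A similar thinning is used in
\cite{AL26} for the central limit theorem.

Up to a scalar factor $1+{\rm O}(1/N)$, which is negligible below, we have
$H^{(t)}=e^{-t'/2}\widetilde H+\sqrt{1-e^{-t'}}\,G$ with $t'\asymp t$ and $\widetilde H$ in (W). Its
eigenvalues are thus distributed as those at time $t'$ of the Dyson Brownian motion
\[
d\lambda_i=\sqrt{\frac2{\beta N}}\,dW_i
+\Big(\frac1N\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}-\frac{\lambda_i}2\Big)dt .
\]
Let $\mu$ be a stationary solution with the same noise. Write $u=\lambda-\mu$ and
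$g_k^G=N(\mu_{k+1}-\mu_k)$. In the next proof we write $t$ for $t'$.

\begin{lemma}\label{L4.2}
{\rm (a)} For $N^{-1}\le t\le N^{-c}$, this coupling of $H^{(t)}$ with $G$ satisfies
\[
\rho_k|g_k-g_k^G|\prec1/(Nt\rho_k^2).
\]
{\rm (b)} For $N^{-1/10}\le t\le N^{-c}$ and a deterministic small perturbation $B$, the analogous
coupling of $H^{(t)}+B$ with $G$ satisfies $\sum_k|g_k-g_k^G|\prec t^{-6}$.
\end{lemma}

\begin{proof}
(a) By rigidity we may suppose that $Nt\rho_k^2\ge1$. Write $\gamma_k=2\cos\vartheta_k$. The
homogenisation theorem of \cite{LX25}, which extends that of \cite{Bo22} to the edges, states that
\[
u_k(t)=\sum_jp_j(\vartheta_k)u_j(0)+{\rm O}_\prec\Big(\frac1{N^2t\rho_k(t+\rho_k)^2}\Big),\qquad
p_j(\vartheta)=\frac{2\sinh(t/2)}{N|\gamma_j-2\cos(\vartheta-it/2)|^2}.
\]
Factorise the difference of cosines. For $\vartheta$ between $\vartheta_k$ and $\vartheta_{k+1}$ this
shows that
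\[
|p_j'|\le\frac Ctp_j,\qquad
\frac{p_j}{\rho_j}\le\frac C{\rho_k}\,\frac1{N\rho_j^2}\,\frac t{(\vartheta-\vartheta_j)^2+t^2}.
\]
Since $|\vartheta_{j+1}-\vartheta_j|\asymp1/(N\rho_j^2)$, comparison with an integral gives
$\sum_jp_j/\rho_j\le C/\rho_k$. As $u_j(0)\prec1/(N\rho_j)$, we conclude that
$u_{k+1}(t)-u_k(t)\prec1/(N^2t\rho_k^3)$.

(b) Apply Lemma \ref{L2.2} with $K=N$, with $c_{ij}$ divided by $N$, and with $\chi_k=1$ for $0<k<N$.
It shows that $M=\sum_k|w_k|$ is non-increasing, the confining drift only adding to the decrease.
Both spectra are rigid at each fixed time. So w.o.p.\ the rigidity bounds hold on a set of times of
measure at least $t/2$. Consider such a time.

Divide the labels into about $t^{-4}$ nearly equal blocks. The length $L$ of a block in either
spectrum is comparable with those of its neighbours, and $L\le Ct^{8/3}$. For $k$ in the two end
blocks,
\[
(Q\chi)_k=-\sum_{j>k}c_{1j}-\sum_{i\le k}c_{iN}\le-ct^4/L^2\le-ct^{-4/3}.
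\]
For $k\ne m$ in an inner block, keep in (\ref{2.3}) only the terms from an adjacent block. This gives
$Q_{km}\ge ct^4(\mu_{m+1}-\mu_m)/L^3$. The labels $m$ of one of the two signs account for at least
half the length of the block. So each label $k$ of the other sign has
$\sum_{m:\tau_m\ne\tau_k}Q_{km}\ge ct^{-4/3}$. These labels $k$ carry total mass at least
$\frac12(\sum|w_k|-|\sum w_k|)$, the sums being over the block.

The sum $\sum w_k$ telescopes and is ${\rm O}_\prec(N^{-1}t^{-4/3})$. Adding over the blocks gives
$\dot M\le-ct^{-4/3}(M-N^{\epsilon-1}t^{-16/3})$. Since $t^{-1/3}$ is at least a power of $N$, the
claim follows on integrating.
\end{proof}

\subsection{Removal of the Gaussian component}
Call a function $\Phi$ of the coordinates \emph{$\eta$-smooth} if two conditions hold for every
$m\ge0$. First, its derivatives of order $m$ are everywhere at most $N^{C_m}$. Second,
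\[
\sup_B|\partial^m\Phi(H^{(s)}+B)|\prec N^{C_0}\eta^{-m}
\]
uniformly in small $s$, with $C_0$ independent of $m$. The supremum is over $B$ having any fixed number
of non-zero coordinates, each at most $2N^{-1/3}$. By (\ref{4.3}), $X^\eta$ is $\eta$-smooth.

The next lemma combines moment matching \cite{TV11} with Richardson extrapolation.

\begin{lemma}\label{L4.3}
Let $\Phi$ be $\eta$-smooth with $N^{-1/4}\le\eta\le N^{-c}$, and let $t=\eta^{4.01}$. For every $D$
there is a fixed $p$ such that
\begin{equation}\label{4.5}
\E\Phi(H)=\sum_{j=1}^p(-1)^{j-1}\binom pj\E\Phi(H^{(jt)})+{\rm O}(N^{-D}).
\end{equation}
In particular, let $\Psi\ge1$ be deterministic. If $\Phi(H^{(jt)})\prec\Psi$ for every fixed
$j\ge1$, then $\Phi(H)\prec\Psi$.
\end{lemma}

\begin{proof}
Consider a function $f$ of one coordinate, and let $r\ge1$. By (\ref{4.4}) and the heat equation,
$\partial_s^r\E f(h^{(s)})$ is a finite sum, with bounded coefficients, of terms
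\[
N^{-b}\,\E\Big[h^af^{(a+2b)}\Big(\frac h{1-vs}+\sqrt s\,\zeta\Big)\Big],\qquad
N^{-b}\,\E f^{(2b)}(\sqrt s\,\zeta).
\]
This sum vanishes on cubic polynomials. We may therefore subtract from $f$ its cubic Taylor polynomial
and use the integral form of the remainder. This writes the sum as $\sum_{m\ge4}\int f^{(m)}d\kappa_m$,
with finitely many signed measures $\kappa_m$ of total variation ${\rm O}(N^{-m/2})$. Their mass
outside $[-N^{-1/3},N^{-1/3}]$ is smaller than any power of $N$.

Now differentiate $\E\Phi(H^{(s)})$ a total of $p$ times by the Leibniz rule. There are
${\rm O}(N^{2q})$ terms in which exactly $q\le p$ coordinates are differentiated. Each of these is at
most $N^{C_0+\epsilon}(N^{-2}\eta^{-4})^q$. So the $p$-th derivative is at most $N^{C_0+1}\eta^{-4p}$.
The $p$-th finite difference with step $t$ is then at most $N^{C_0+1}\eta^{p/100}$, which proves
(\ref{4.5}). For the last statement, apply (\ref{4.5}) to the even powers of $|\Phi|$.
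\end{proof}

The pointwise bound $|R^\eta|\le N\eta$ is far too weak for our purposes. The next lemma supplies the
necessary cancellation.

\begin{lemma}\label{L4.4}
For $N^{-0.01}\le\eta\le1$ and $H$ in {\rm (W)}, we have $\bar R^\eta(H)\prec\eta\sqrt N$.
\end{lemma}

\begin{proof}
Put $\eta_0=N^{-0.17}$, $\eta_1=N^{-0.1}$ and $t_i=\eta_i^{4.01}$. We bound the three terms of
\[
\bar R^\eta=(\bar R^\eta-\bar R^{\eta_1})+(\bar R^{\eta_1}-\bar R^{\eta_0})+\bar R^{\eta_0}.
\]

The first term is $X^\eta-X^{\eta_1}$ plus a constant, so it is $\eta_1$-smooth. At $G$ it is
${\rm O}_\prec(\eta\sqrt N)$ by Lemma \ref{L4.1}. By Lemma \ref{L4.2}(a) and (\ref{4.2}), its value at
$H^{(jt_1)}$ differs from this by ${\rm O}_\prec(1/t_1)={\rm O}_\prec(N^{0.401})$. Lemma \ref{L4.3}
transfers the bound to $H$.

For the other two terms couple $H^{(jt_0)}$ with $G$, and put $T=Nt_0=N^{0.3183}$. Consider a dyadic
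range $\rho_k\asymp\rho$. It contains $n\asymp N\rho^3$ labels, and on it
$\rho_k|g_k-g_k^G|\prec\varepsilon:=1/(T\rho^2)$. By Lemma \ref{L4.1}, the number of these labels with
$\min(g_k,g_k^G)\le5\eta_i$ is
\begin{equation}\label{4.6}
{\rm O}_\prec\Big(n(\eta_i+\varepsilon)^2+\sqrt{n/(\eta_i+\varepsilon)}\Big).
\end{equation}
Take $i=1$. Only these labels contribute to the second bound in (\ref{4.2}) for $R^{\eta_0}$ and
$R^{\eta_1}$, and each contributes ${\rm O}_\prec(\min(\varepsilon,\rho\eta_1))$. The total is
\[
{\rm O}_\prec\big(N\eta_1^2/T+N\eta_1/T^2+\sqrt{N/T}\big)={\rm O}_\prec(N^{0.49}).
\]
The second term is $\eta_0$-smooth. As before, it follows that it is ${\rm O}_\prec(N^{0.49})$ at $H$.

For the third term, note that $|R^{\eta_0}|\le C\Upsilon$ w.o.p., where
\[
\Upsilon=\eta_0\sum_k\rho_k\,\phi\Big(3-\frac{N(\lambda_{k+1}^{\eta_0}-\lambda_k^{\eta_0})}{\eta_0}\Big)
\le\eta_0\sum_k\rho_k\mathbf 1_{\{g_k\le5\eta_0\}} .
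\]
By (\ref{4.3}), $\Upsilon$ is $\eta_0$-smooth. By (\ref{4.6}) with $i=0$, its values at $G$ and at
$H^{(jt_0)}$ are
\[
{\rm O}_\prec\big(N\eta_0^3+N\eta_0/T^2+\sqrt{N\eta_0}\big)={\rm O}_\prec(N^{0.49}).
\]
Lemma \ref{L4.3} now gives $\bar R^{\eta_0}(H)\prec N^{0.49}\le\eta\sqrt N$.
\end{proof}

\subsection{The law of the periodogram}

\begin{proof}[Proof of Theorem \ref{T} for {\rm (W)}]
Take $\eta=N^{-\delta/200}$. For $N\omega\ge N^\delta$ define the $\eta$-smooth function
\[
Y_\omega=\big(X^\eta-\E R^\eta(G)\big)\big/\sqrt{NS_{\infty,\beta}(\omega)} .
\]
By Lemmas \ref{L4.1} and \ref{L4.4}, both for $G$ and for $H$,
\begin{equation}\label{4.7}
Y_\omega-\widetilde Z(\omega)\prec\eta .
\end{equation}
Let $\eta^{13}\le t\le\eta$, and let $B$ be a deterministic small perturbation. Lemma \ref{L4.2}(b) and
(\ref{4.2}) give one coupling in which, for all these $\omega$,
\begin{equation}\label{4.8}
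Y_\omega(H^{(t)}+B)-Y_\omega(G)\prec t^{-6}(N\omega)^{-1/2}\le\eta .
\end{equation}
Apply (\ref{4.5}), whose coefficients add up to $1$, to $Y_\omega$ and to $|Y_\omega|^2$. Together with
(\ref{3.8}) for $G$, this shows that $\E\widetilde Z$ and $\E|\widetilde Z|^2-1$ are
${\rm O}(N^\epsilon\eta)$ for $H$. This proves (i).

For (ii) we first improve the bounds on the derivatives of $Y=Y_\omega$. By (\ref{3.1}), (\ref{3.8})
and (\ref{4.7}) we have $Y(G)\prec1$. So (\ref{4.8}) and Lemma \ref{L4.3}, applied to $Y(\cdot+B)$, give
$Y(H+B)\prec1$. A union bound over a fine net makes this simultaneous for all $B$ having a bounded
number of non-zero coordinates, each at most $\eta^2$.

Fix these coordinates, so that $B$ ranges over a cube. By (\ref{4.3}), the derivatives of $Y$ of order
$p$ are ${\rm O}_\prec(N\eta^{-p})$ on the cube. Given $m$, take $p$ large. Then $Y(H+B)$ and its
derivatives up to order $m$ are within $1$ of those of its Taylor polynomial of degree $p$. All norms
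on the polynomials of degree $p$ are equivalent. Rescaling the cube to unit size therefore gives
\begin{equation}\label{4.9}
\partial^mY(H+B)\prec\eta^{-2m}.
\end{equation}
The same argument applies uniformly to the matrices $H^{(s)}$, since they belong to (W).

By (\ref{4.9}) the two functions
\[
\Phi_\pm=\prod_{i=1}^r\phi\Big(\frac{|Y_{\omega_{k_i}}|^2-y_i}{\sqrt\eta}\pm1\Big)
\]
are $\eta^3$-smooth. By (\ref{4.7}) and the bound on $\E\widetilde Z$, the indicator of the event in
(\ref{1.4}) lies between $\Phi_-(H)$ and $\Phi_+(H)$ w.o.p. Put $t=\eta^{12.03}$. For each fixed
$j\ge1$, the estimates (\ref{4.8}), (\ref{4.7}) and (\ref{3.9}) give
\[
\E\Phi_\pm(H^{(jt)})=e^{-y_1-\dots-y_r}\big(1+{\rm O}(\sqrt\eta)\big)+{\rm O}(N^{-D}).
\]
By (\ref{4.5}) the same holds for $H$. Since $e^{-y_1-\dots-y_r}\ge N^{-Cr}$, taking $D$ large proves
(ii). Part (iii) follows from (ii) as in Section \ref{S3.3}.
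\end{proof}

\end{document}
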